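# Semi-Streaming Submodular Maximization over Matchoids: Half the Greedy Ratio under Random Arrival Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single-pass random-order semi-streaming algorithm with approximation ratio $p/2+o(p)$ for maximizing a non-negative submodular function subject to a $p$-matchoid constraint, such as the intersection of $p$ arbitrary matroids. The function need not be monotone, and the algorithm runs in polynomial time for every fixed $p$. Earlier single-pass ratios for this problem were at least $p$, even for linear objectives and FPT running time. We also show that the result cannot be extended to matroid $p$-parity. For that class, every ratio below $p$ requires linear memory, even with an oracle for the underlying matroid.

## 1 Introduction

A *$p$-matchoid* is a family of matroids in which every element belongs to at most $p$ ground sets. A set is feasible if its restriction to each ground set is independent. Matroid $p$-intersection and matching in hypergraphs of rank $p$ are special cases, and matroid $p$-parity is a generalization.

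For all these constraints, greedy has ratio $p+1$ for monotone submodular objectives [FNW78]. Offline, local search does better. It gives $p/2+\varepsilon$ for the cardinality objective [LSV13]. After a first constant-factor gain for submodular objectives [FW26], Singer and Thiery [ST26] reached $p/2+o(p)$ for monotone ones, even for matroid $p$-parity. The offline question is taken further in [Set26], which we do not use.

In the *random-order semi-streaming* model, the $n$ elements arrive in a uniformly random order. For constant $p$, an algorithm may store $r\cdot\mathrm{polylog}(n)$ of them, where $r$ bounds the size of a feasible set. Shadravan [Sha20] nearly matched greedy in one pass for monotone objectives. Buchbinder, Feldman, Liu and Sarkar [BFLS26] gave a general reduction to the offline problem. Their main theorem has leading term $p$ in FPT time, and between $1.69p$ and $1.82p$ in polynomial time. Aggarwal [Agg26] obtained leading term $p$ in polynomial time for all objectives. He also showed that $p$ is optimal if the algorithm has only one oracle for the entire constraint. For weighted matchings in graphs, one pass even gives ratio $1+\varepsilon$ [FHM26].

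### 1.1 Our Results

We halve the leading term in the usual setting for matchoids, in which each matroid has its own oracle.

**Theorem 1.1.** *For every sufficiently large $p$, there is a single-pass algorithm for maximizing a non-negative submodular function subject to a $p$-matchoid constraint whose approximation ratio, in expectation under a uniformly random arrival order, is*
$$\frac p2+O\big(p^{2/3}\log^{1/3}p\big).$$
*The algorithm stores $2^{O(p^3\log p)}\cdot r\log^{O(1)}n$ elements and runs in polynomial time for every fixed $p$.*

| Objective | FPT [BFLS26] | Previous polynomial time | Theorem 1.1 |
|---|---|---|---|
| Linear | $p$ | $p+o(1)$ [Agg26] | $\mathbf{p/2+o(p)}$ |
| Monotone submodular | $p+1$ | $p+1+o(1)$ [Sha20] | $\mathbf{p/2+o(p)}$ |
| Non-monotone submodular | $p+1$ | $p+\ln p+O(1)$ [Agg26] | $\mathbf{p/2+o(p)}$ |

*Table 1: Single-pass random-order ratios for $p$-matchoids and matroid $p$-intersection.*

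**Consequences.** Theorem 1.1 improves both the polynomial-time and the FPT guarantees of [BFLS26] for these constraints. Together with the lower bound of [Agg26], it separates the two kinds of oracle access by a factor of $2-o(1)$.

**Limitations.** The theorem gives nothing new for small $p$, and its memory is exponential in a power of $p$. We do not show that the constant $1/2$ is optimal, or that it equals the best offline constant. In polynomial time, a ratio of $\Omega(p)$ is unavoidable under standard complexity assumptions [LST25].

### Techniques

We start from the ordered local search of [ST26], which lowers a threshold on marginal values and performs only very profitable swaps. When no swap remains, most optimal elements conflict with the solution twice, and this saves the factor of $2$. In a stream, a swap needs several elements in memory at once, and the solution keeps changing after elements have been discarded. We use two components to deal with this.

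The first component (Proposition 3.2) reads a tiny part of the stream. It either improves the solution, or produces a *filter* that few elements pass, such that the solution is almost locally optimal with respect to the other elements. Filters were used for this problem in [NVZ25, BFLS26]. Ours combines the branching procedure of Huang and Ward [HW23] with Clarkson's reweighting [Cla95], as used in streaming by Assadi [Ass24].

The second component (Proposition 3.3) handles the elements that pass a filter. A local search that sees only a random sample of them is almost locally optimal with respect to all of them. The proof is a version of the sampling lemma of [GW01] for moves that involve many elements.

We repeat the local search in phases and keep all old filters active, so in a typical phase few optimal elements pass a filter for the first time. Growing a pool in this way goes back to [BENW16], and persistent filters appear in [Agg26]. Our treatment of elements that have already arrived follows [ASS19].

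**Additional result.** The bounds of [BFLS26] and [ST26] do not distinguish matchoids from matroid parity. Our second theorem shows that streaming algorithms must. As in [BFLS26], an algorithm is *non-encoding* if it never recovers a discarded element, and its queries and output involve only stored elements.

**Theorem 1.2.** *Let $p\ge2$, $s\ge1$ and $r=ps$, and let $n\ge r$ be a multiple of $s$. Consider a non-encoding random-order algorithm for matroid $p$-parity that stores at most $M$ elements and has an oracle for the underlying matroid. On some instance of rank $r$ with the cardinality objective, its expected value is at most $(1/p+Mr^2/n)\cdot OPT$. On some instance with a monotone submodular objective, it is at most $(1-(1-1/r)^s+Mr^2/n)\cdot OPT$.*

Thus, the FPT ratio $p$ of [BFLS26] for linear objectives is exactly optimal for matroid $p$-parity. For monotone objectives, letting $s$ grow places the optimal ratio between $(1-e^{-1/p})^{-1}>p+\frac12$ and $p+1$.

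## 2 Preliminaries

### Submodular Functions

Let $f\colon 2^{\mathcal N}\to\mathbb R_{\ge0}$ be submodular, and write $f(X\mid A)=f(A\cup X)-f(A)$. Non-negativity gives $f(A\cup X)\le f(A)+f(X)$. We fix an optimal solution $O$ and let $OPT=f(O)$. For an ordered set $Y$, we denote by $Y_{<y}$ the set of predecessors of $y$.

**Lemma 2.1.** *If a random set $D$ contains each element of $A$ with probability at least $1-a$, and each other element with probability at most $b$, then $\mathbb E[f(D)]\ge(1-a-b)f(A)$.*

*Proof.* By [Lov83], $\mathbb E[f(D)]\ge\int_0^1 f(\{u:\Pr[u\in D]\ge\lambda\})\,d\lambda$. The integrand is non-negative, and it equals $f(A)$ for $b<\lambda\le1-a$. ∎

### Matchoids

The matroids are $\mathcal M_i=(\mathcal N_i,\mathcal I_i)$. We write $\mathrm{rk}_i(A)$ and $\mathrm{span}_i(A)$ for the rank and span of $A\cap\mathcal N_i$ in $\mathcal M_i$. Unless a matroid is named, "independent" refers to the matchoid. We may assume that all singletons are independent. For disjoint sets $Y$ and $S$, the number of conflicts of $Y$ with $S$ is
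$$\Delta(Y,S)=\sum_i\big(|Y\cap\mathcal N_i|+\mathrm{rk}_i(S)-\mathrm{rk}_i(S\cup Y)\big)\ge0 .$$

**Lemma 2.2.** *Let $Y$ and $Y'$ be disjoint from each other and from $S\cup S'$. Then:*

(a) $\Delta(Y,S)+\Delta(Y',S)\le\Delta(Y\cup Y',S)$.

(b) $\Delta(Y,S)\le p|S|$ *if $Y$ is independent.*

(c) $\Delta(Y,S')\le\Delta(Y,S)+p|S'\setminus S|$.

*Proof.* Part (a) is the submodularity of the ranks. In (b), $\mathrm{rk}_i(S\cup Y)\ge|Y\cap\mathcal N_i|$, so term $i$ is at most $|S\cap\mathcal N_i|$. For (c), adding an element to the second argument raises at most $p$ terms, each by at most $1$. Removing an element raises none. ∎

**Lemma 2.3.** *Let $S$ and $Y$ be disjoint independent sets. There are disjoint subsets $Y_\bot$ and $Y_m$ ($m\in S$) of $Y$ such that $S\cup Y_\bot$ and all the sets $(S-m)\cup Y_m$ are independent, $|Y_m|\le p$, and*
$$2|Y|\le\Delta(Y,S)+2|Y_\bot|+\sum_{m\in S}|Y_m| .$$

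*Proof.* Let $S_i=S\cap\mathcal N_i$. Choose a maximal $F_i\subseteq Y\cap\mathcal N_i$ with $S_i\cup F_i\in\mathcal I_i$, and let $E_i=(Y\cap\mathcal N_i)\setminus F_i$. Then $\sum_i|E_i|=\Delta(Y,S)$.

In $\mathcal M_i/F_i$, both $S_i$ and $E_i$ are independent, and $S_i$ spans $E_i$. Brualdi's exchange theorem [Bru69] therefore gives an injection $\pi_i\colon E_i\to S_i$ such that $S_i-\pi_i(y)+y$ is independent in $\mathcal M_i/F_i$ for all $y\in E_i$.

Let $Y_\bot$ consist of the elements of $Y$ that lie in no $E_i$. Let $Y_m$ consist of those that lie in exactly one $E_i$ and have $\pi_i(y)=m$. In each matroid $i$, at most one element of $Y_m\cap\mathcal N_i$ lies outside $F_i$, and $\pi_i$ maps it to $m$. This proves the independence claims. It also gives $|Y_m|\le p$, since $m$ belongs to at most $p$ matroids. Every remaining element lies in at least two sets $E_i$, which proves the inequality. ∎

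### Oracles and the Stream

The algorithm knows $n$ and an upper bound $r\le n$ on the rank. Each element arrives with an identifier and the list of matroids containing it. The value oracle and the independence oracles are queried only on stored elements. All ties are broken by identifiers.

We cut the stream into consecutive *windows* whose lengths are drawn from a multinomial distribution. Every element then chooses its window independently, with probabilities that we may prescribe (see [BFLS26]).

## 3 Algorithm for a $p$-Matchoid Constraint

In this section, we prove Theorem 1.1 using two propositions that are proved in Sections 4 and 5. Until Section 3.4, we assume that a value $\tau_0$ with $0<OPT\le\tau_0\le2\cdot OPT$ is known. Set
$$L=\lceil(p/\ln p)^{1/3}\rceil,\qquad\eta=\frac1L,\qquad\delta=\frac1{2L},\qquad\tau_k=\frac{\tau_0}{(1+\eta)^k}.$$
Note that $2\le L\le p$. Let $K=O(L\log(rp))$ be the least integer with $\tau_{K-1}\le\tau_0/(rp)$, and set
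$$\kappa=\frac1{p^2K},\qquad T=\lceil\kappa^{-1}\log_2n\rceil,\qquad Q=\lceil2/\kappa\rceil+K,\qquad\gamma=\frac{\kappa}{LQT}.$$
The stream is divided into $L$ *phases*. A phase consists of $QT$ windows of probability $\gamma$, called *slots*, followed by one *collection window* of probability $(1-\kappa)/L\ge\delta$.

### 3.1 Local Search

A *state* $(B,S)$ consists of the sequence $B$ of all elements inserted so far and an independent set $S\subseteq B$. The weight of $b\in B$ is $w(b)=f(b\mid B_{<b})$. We use a dummy element $\bot$ with $w(\bot)=0$.

A *move at threshold $\tau$* is a pair $(m,X)$. Here $m\in S\cup\{\bot\}$, and $X$ is a non-empty sequence of at most $p$ distinct elements outside $B$ such that

- **(M1)** $(S-m)\cup X$ is independent,
- **(M2)** $f(x\mid B\cup X_{<x})\ge\tau$ for every $x\in X$, and
- **(M3)** $f(X\mid B)\ge L\cdot w(m)$.

The move appends $X$ to $B$ and replaces $S$ by $(S-m)\cup X$. To *exhaust* a set $R$ means to apply moves with $X\subseteq R$ until none is left. We always choose the first such move in a fixed lexicographic order.

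**Observation 3.1.** *A state obtained from $(\varnothing,\varnothing)$ by moves at thresholds at least $\tau\ge\tau_K$ satisfies $w(b)\ge\tau$ for all $b\in B$. Moreover, $f(S)\ge(1-1/L)f(B)$, $w(B)\le f(B)\le2\tau_0$ and $|B|=O(rp)$.*

*Proof.* We have $f(B)=f(\varnothing)+w(B)$, and submodularity gives $f(S)\ge f(\varnothing)+w(S)$. By (M3), $w(B\setminus S)\le w(B)/L$. The claims now follow from (M2), $f(S)\le\tau_0$ and $\tau_K=\Omega(\tau_0/(rp))$. ∎

The following quantity bounds the number of optimal elements that conflict with $S$ only once:
$$\Psi(S,\tau)=\sum_{m\in S}\min\{p,\ 8L^2w(m)/\tau\}.$$

**Proposition 3.2.** *There is a procedure* Learn *that gets a state $(B,S)$ and a threshold $\tau$ as in Observation 3.1, and reads $T$ slots. Let $R$ be the set of elements in these slots. The procedure does one of the following.*

- *It **accepts**, and returns a state $(B',S')$ with $f(B')\ge f(B)+\kappa\tau_0$, reached by moves at threshold $\tau$ that use elements of $R$.*
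- *It **rejects**, and returns a membership test for a set $\Phi\subseteq\mathcal N$, called a filter. In this case, let $Y$ be any ordered independent set disjoint from $B\cup R\cup\Phi$ with $f(y\mid B\cup Y_{<y})\ge(1+\eta)\tau$ for all $y\in Y$. Then*
$$2|Y|\le\Delta(Y,S)+\Psi(S,\tau)+\frac{10p\kappa\tau_0+2p\,h(Y)}{\tau},\quad\text{where } h(Y)=\max_{Z\subseteq R}\big(-f(Z\mid B\cup Y)\big).$$

*Except with probability $2\gamma T/p^3$, both the memory used and the number of elements of $\Phi$ that arrive after the call are at most $2^{O(p^3\log p)}r\log^{O(1)}n$. The running time is polynomial for fixed $p$.*

The term $h(Y)$ is always non-negative, and it is zero for monotone $f$. Our local search gets a *pool* $C$ of stored elements and uses the slots of one phase.

> **Algorithm 1: Run$(C)$**
> 1. Let $(B,S)\leftarrow(\varnothing,\varnothing)$.
> 2. For $k=1,\dots,K$:
>    - (a) Exhaust $C$ at threshold $\tau_k$.
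>    - (b) Call Learn with threshold $\tau_k$ on the next $T$ slots. If it accepts, adopt its state and go back to (a).
>    - (c) Otherwise, denote the current state by $(B_k,S_k)$ and keep the filter.
> 3. Return $S_K$ and the union of the $K$ filters.

By Observation 3.1, at most $2/\kappa$ calls accept. Hence, there are at most $Q$ calls, and the slots suffice. Unused slots are skipped.

**Proposition 3.3.** *Fix the contents of the slots and the coins of* Learn. *Let $P$ be a set disjoint from the slots, and let $C\subseteq P$ contain each element independently with probability at least $\delta$. Fix an ordered independent set $O^*\subseteq P$ and an index $k$. In* Run$(C)$, *let*
$$Y^*_k=\{o\in O^*\setminus B_k: f(o\mid B_k\cup O^*_{<o})\ge\tau_k\}.$$
*Then $\mathbb E[2|Y_k^*|]\le\mathbb E\big[\Delta(Y_k^*,S_k)+\Psi(S_k,\tau_k)+24L|B_k|\big]$.*

### 3.2 The Algorithm

> **Algorithm 2: Single-Pass Algorithm**
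> 1. Let $C_1\leftarrow\varnothing$.
> 2. For $j=1,\dots,L$:
>    - (a) Execute Run$(C_j)$ on the slots of phase $j$, obtaining a solution $S^j$ and a filter $\Phi_j$.
>    - (b) Store the set $H_j$ of elements of collection window $j$ that belong to $\Phi_1\cup\dots\cup\Phi_j$.
>    - (c) Let $C_{j+1}$ contain all of $H_j$, and each element of $H_1\cup\dots\cup H_{j-1}$ independently with probability $\delta$.
> 3. Return the best of $S^1,\dots,S^L$.

### 3.3 Approximation Guarantee

We first ignore the memory limit. Let $\Gamma$ be the set of elements in the slots of all phases, and let $\mathcal N^j$ be the set of elements of phase $j$. Write $\Phi_{<j}=\bigcup_{i<j}\Phi_i$ and $\Phi_{\le j}=\Phi_{<j}\cup\Phi_j$. For phase $j$, let $B=B_K$ be the final sequence of its run, and define
$$O^*=(O\cap\Phi_{<j})\setminus\Gamma,\qquad O^\circ=O\setminus(\Phi_{\le j}\cup\mathcal N^j),\qquad D_j=B\cup O^*\cup O^\circ .$$
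The set $O^\circ$ is disjoint from both $O^*$ and $B$, because $B\subseteq\Phi_{<j}\cup\mathcal N^j$.

**Lemma 3.4.** $\frac1L\sum_j\mathbb E[f(D_j)]\ge(1-6/L)\cdot OPT$.

*Proof.* Choose $j$ uniformly at random. An element of $O$ is missing from $D_j$ only if it lies in $\Gamma$, in $\mathcal N^j$, or in $\Phi_j\setminus\Phi_{<j}$. The last event holds for at most one $j$, so the total probability is at most $\kappa+2/L\le3/L$.

Any other element enters $D_j$ only if it arrives in phase $j$ or $j-1$, or wins its coin toss for $C_j$. This has probability at most $3/L$. Now apply Lemma 2.1. ∎

The next two lemmas allow us to apply the two propositions in phase $j$.

**Lemma 3.5.** *Condition on the contents and coins of all slots, on the coins used to form $C_1,\dots,C_{j-1}$, and on $H_1,\dots,H_{j-2}$. Then $P=\Phi_{<j}\setminus\Gamma$ is fixed, $C_j\subseteq P$, and $C_j$ contains the elements of $P$ independently, each with probability at least $\delta$.*

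*Proof.* For $j=1$, the set $P$ is empty. Otherwise, the conditioning determines the first $j-1$ runs and their filters.

Consider an assignment of the elements outside $\Gamma$ to collection windows. By induction on $i$, it agrees with the conditioning if and only if, for every $i\le j-2$, the elements of $\Phi_{\le i}$ assigned to window $i$ are exactly those of $H_i$. This is a separate condition on each element, so the windows of the elements remain independent.

An element of $H_1\cup\dots\cup H_{j-2}$ enters $C_j$ by a fresh coin of bias $\delta$. Any other element of $P$ is not excluded from window $j-1$. It therefore lands there with conditional probability at least $\delta$, and it then belongs to $H_{j-1}\subseteq C_j$. ∎

For a call $c$ to Learn in phase $j$, let $B^c$ be its input sequence and $R^c$ the contents of its slots. Put $A^c=B^c\cup(O\setminus\mathcal N^j)$ and $h^c=\max_{Z\subseteq R^c}(-f(Z\mid A^c))\ge0$. Since $R^c$ is disjoint from $A^c$, submodularity gives $h(Y)\le h^c$ for every $Y\subseteq O^\circ$.

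**Lemma 3.6.** $\mathbb E[\sum_c h^c]\le6\kappa\tau_0$.

*Proof.* Condition on everything that happened before call $c$, and on $O\cap\mathcal N^j$. This fixes $A^c$, and $f(A^c)\le3\tau_0$.

An element outside $A^c$ that has not yet arrived can still land in collection window $j$. It therefore lies in $R^c$ with conditional probability at most $T\gamma/\delta=2\kappa/Q$. Apply Lemma 2.1 to $A^c\cup Z$, where $Z$ attains the maximum in $h^c$. This gives $\mathbb E[h^c]\le6\kappa\tau_0/Q$, and there are at most $Q$ calls. ∎

**Lemma 3.7.** $\mathbb E[f(D_j)]\le\big(\frac p2+O(\frac pL+L^2\log p)\big)\cdot\mathbb E[f(S^j)]+O(OPT/p)$.

*Proof.* Order $O^*\cup O^\circ$ with $O^*$ first and each part by identifiers. For an element $o\notin B$ of this set, let $\omega(o)$ be its marginal value with respect to $B$ and its predecessors. Then $f(D_j)=f(B)+\sum_o\omega(o)$ and $\omega(o)\le\tau_0$.

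Let $n_k$ be the number of elements with $\omega(o)\ge\tau_{k-1}$. Summing by levels,
$$\sum_o\omega(o)\le r\tau_{K-1}+\sum_{k=2}^K(\tau_{k-2}-\tau_{k-1})n_k\le\frac{\tau_0}p+(1+\eta)\sum_{k=1}^K\eta\tau_kn_k.\tag{1}$$

By submodularity, the elements of $O^*$ counted by $n_k$ belong to the set $Y_k^*$ of Proposition 3.3, which applies by Lemma 3.5. Let $Y_k^\circ$ be the set of elements of $O^\circ$ counted by $n_k$. It satisfies the hypothesis of Proposition 3.2 for the call $c(k)$ that rejected at threshold $\tau_k$.

Both sets are contained in $O$, so Lemma 2.2 gives $\Delta(Y_k^*,S_k)+\Delta(Y_k^\circ,S_k)\le p|B_k|$. Adding the two propositions, we get
$$\mathbb E[n_k]\le\mathbb E\Big[\Big(\frac p2+12L\Big)|B_k|+\Psi(S_k,\tau_k)+\frac{5p\kappa\tau_0+p\,h^{c(k)}}{\tau_k}\Big].\tag{2}$$

We multiply (2) by $\eta\tau_k$ and sum over $k$. An element $b$ lies in $B_k$ only if $\tau_k\le w(b)$. Hence,
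$$\sum_k\eta\tau_k|B_k|\le(1+\eta)w(B).$$
Similarly, $b$ contributes at most $\sum_{k:\tau_k\le w(b)}\eta\min\{p\tau_k,8L^2w(b)\}$ to $\sum_k\eta\tau_k\Psi(S_k,\tau_k)$. The terms with $\tau_k\le w(b)/p$ sum to at most $(1+\eta)w(b)$. There are $O(L\log p)$ other terms, each at most $8Lw(b)$. Thus,
$$\sum_k\eta\tau_k\Psi(S_k,\tau_k)=O(L^2\log p)\cdot w(B).$$
By Lemma 3.6, the last term of (2) contributes at most $5p\kappa K\tau_0+6p\kappa\tau_0=O(\tau_0/p)$.

Substituting into (1) and using $w(B)\le f(B)\le f(S^j)/(1-1/L)$ proves the lemma. ∎

Averaging Lemma 3.7 over $j$ and using Lemma 3.4, we find that Algorithm 2 has ratio
$$\frac p2+O\Big(\frac pL+L^2\log p\Big)=\frac p2+O\big(p^{2/3}\log^{1/3}p\big).$$

### 3.4 Space Complexity and the Estimate $\tau_0$

*Proof of Theorem 1.1.* There are at most $LQ$ calls to Learn. Hence, the bounds of Proposition 3.2 hold for all of them except with probability $2\kappa/p^3\le p^{-2}$. They bound the space used for the filters and for the sets $H_j$.

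We halt the algorithm with output $\varnothing$ if it exceeds this space or runs out of slots. For a correct $\tau_0$, this loses at most $OPT/p^2$ in expectation, which adds $O(1)$ to the ratio. Moves are found by enumerating tuples of at most $p$ stored elements, so the running time is polynomial for fixed $p$.

To find $\tau_0$, we first read a window of probability $1/p$. Let $v$ be the largest value of $\varnothing$ or of a singleton from this window, and keep that set as a candidate output. Let $OPT'$ be the optimum over the remaining elements. By Lemma 2.1, $\mathbb E[OPT']\ge(1-1/p)\cdot OPT$.

On the remaining stream, run Algorithm 2 in parallel for every positive $\tau_0=2^iv$ with $0\le i\le\lceil\log_2(rp)\rceil$. Also store the set $H_0$ of elements with $f(\{u\})>v$, unless it has more than $p^3$ elements. The latter requires the $p^3$ most valuable singletons to miss the first window, which has probability at most $p^{-2}$.

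After the pass, feed $H_0$ in random order to Algorithm 2 for every $\tau_0=2^i\max_{u\in H_0}f(\{u\})$ with $0\le i\le\lceil\log_2r\rceil$. (In the parameters, $n$ and $r$ need only be upper bounds.) Output the best set found.

If $OPT'\le v$, the first candidate is good enough. If $v<OPT'\le rpv$, one of the parallel copies has a correct estimate. Otherwise, the optimum within $H_0$ is at least $OPT'-rv\ge(1-1/p)\cdot OPT'$, and one of the copies run on $H_0$ has a correct estimate. These losses add only $O(1)$ to the ratio. ∎

## 4 Learning a Filter

In this section, we prove Proposition 3.2. Fix the state $(B,S)$ and the threshold $\tau$. We first explain how to process one sample of elements, and then how to choose the samples.

### 4.1 A Certificate for One Sample

Given a sample $R'$, exhaust it starting from $(B,S)$, and let $(B',S')$ be the result. If $f(B')\ge f(B)+\kappa\tau_0$, accept. Otherwise, build one tree for each $m\in S'\cup\{\bot\}$ as follows.

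A node is a pair $(X,J)$. Here $X$ is a sequence of elements and $J$ is a set of pairs $(i,z)$ with $z\in\mathcal N_i$. We write $J_i=\{z:(i,z)\in J\}$. The root is $(\varnothing,\varnothing)$. An element $u\in\mathcal N\setminus(B'\cup X)$ is a *candidate* of the node if
$$f(u\mid B'\cup X)\ge\tau\qquad\text{and}\qquad u\notin\mathrm{span}_i\big((S'-m)\cup X\cup J_i\big)\ \text{ whenever } u\in\mathcal N_i.$$
If $R'$ contains no candidate, the node is an *open* leaf. Otherwise, it is labeled by the first candidate $x\in R'$, and its children are

- $(X+x,\varnothing)$, if $|X|<p$, and
- $(X,J+(i,x))$ for every $i$ with $x\in\mathcal N_i$, if $|J|<p^2$.

Let $V(R')\subseteq\mathcal N$ be the set of all candidates of open leaves. By construction, $V(R')\cap R'=\varnothing$.

Each tree has depth $O(p^3)$, and each node has at most $p+1$ children. The set $V(R')$ is determined by $B'$, $S'$ and the labels. It is therefore described by a string of $\Lambda=2^{O(p^3\log p)}r$ symbols from $\mathcal N\cup\{\bot\}$, which also suffices for testing membership.

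The next lemma finds substitutes in $R'$ for elements outside $V(R')$. Its inner walk is the argument of [HW23].

**Lemma 4.1.** *Let $m\in S'$. Let $Y_m$ be a set of size at most $p$ that is disjoint from $B'\cup R'\cup V(R')$, and suppose that $(S'-m)\cup Y_m$ is independent. Then there is a possibly empty sequence $X_m\subseteq R'$ such that:*

- *$X_m$ obeys (M2) with respect to $B'$, and $f(X_m\mid B')\le Lw(m)$;*
- *all but at most $|X_m|$ elements $y\in Y_m$ satisfy $f(y\mid B'\cup X_m)<\tau$.*

*Proof.* We maintain a node $(X,\varnothing)$ of the tree of $m$ and a set $Y'\subseteq Y_m$ such that $|X|+|Y'|=|Y_m|$ and $(S'-m)\cup X\cup Y'$ is independent. Initially, the node is the root and $Y'=Y_m$.

Suppose that some $y\in Y'$ has $f(y\mid B'\cup X)\ge\tau$, and let $A=(S'-m)\cup X\cup(Y'-y)$. We walk down through nodes $(X,J)$ that satisfy $J_i\subseteq\mathrm{span}_i(A)$ for all $i$. Since $A+y$ is independent, $y$ is a candidate of every such node. Since $y\notin V(R')$, the node has a label $x$, and $x\notin A$. There are two cases.

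- If $A+x$ is independent, we go to $(X+x,\varnothing)$ and delete $y$ from $Y'$. This child exists because $|X|<|Y_m|\le p$.
- Otherwise, $x\in\mathrm{span}_i(A)$ for some $i$, and we go to $(X,J+(i,x))$. Every element added to $J_i$ increases $\mathrm{rk}_i((S'-m)\cup X\cup J_i)$, and this rank never exceeds $\mathrm{rk}_i(A)$. Hence $|J|\le p|Y'-y|<p^2$, so this child exists too.

The tree is finite, so eventually no element of $Y'$ has marginal value at least $\tau$. Let $X_m$ be the final $X$. It obeys (M1) and (M2). As $R'$ is exhausted, $X_m$ is either empty or violates (M3). ∎

**Lemma 4.2.** *Suppose that $R'\subseteq R$ does not lead to acceptance. Let $Y$ be an ordered independent set disjoint from $B\cup R\cup V(R')$, with $f(y\mid B\cup Y_{<y})\ge(1+\eta)\tau$ for all $y\in Y$. Then*
$$2|Y|\le\Delta(Y,S)+\Psi(S,\tau)+\frac{4p\kappa\tau_0+2p\,h(Y)}\tau .$$

*Proof.* Apply Lemma 2.3 to $S'$ and $Y$. Call $m\in S\cap S'$ *light* if $8L^2w(m)/\tau<p$, and let $W$ be the total weight of the light elements. Using the sequences of Lemma 4.1, define
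$$Z=(B'\setminus B)\cup\bigcup_{m\text{ light}}X_m\subseteq R .$$
All marginal values along each $X_m$ are positive. Hence, even if these sequences overlap, submodularity gives $f(Z\mid B)\le\kappa\tau_0+LW$. Also, $\sum_{m\text{ light}}|X_m|\le LW/\tau$.

Call $y\in Y$ *depleted* if $f(y\mid B\cup Z)<\tau$, and let $d$ be the number of depleted elements. We have
$$\sum_{y\in Y}\big[f(y\mid B\cup Y_{<y})-f(y\mid B\cup Z\cup Y_{<y})\big]=f(Z\mid B)-f(Z\mid B\cup Y)\le\kappa\tau_0+LW+h(Y).$$
Every term on the left is non-negative, and the term of a depleted element exceeds $\eta\tau$. Thus, $d\le L(\kappa\tau_0+LW+h(Y))/\tau$.

The root of the tree of $\bot$ is open, since a label for it would be a move. No element of $Y_\bot$ is a candidate of this root, so all of them are depleted. For light $m$, all but at most $|X_m|$ elements of $Y_m$ are depleted. Therefore,
$$2|Y_\bot|+\sum_{m\text{ light}}|Y_m|\le2d+\frac{LW}\tau\le\frac{3L^2W+2p\kappa\tau_0+2p\,h(Y)}\tau .$$

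The term $3L^2W/\tau$ is at most the contribution of the light elements to $\Psi(S,\tau)$. Every other $m\in S\cap S'$ has $|Y_m|\le p$, which equals its contribution to $\Psi(S,\tau)$.

Finally, $|S'\setminus S|\le\kappa\tau_0/\tau$. Hence, the sets $Y_m$ with $m\in S'\setminus S$ have total size at most $p\kappa\tau_0/\tau$. By Lemma 2.2(c), also $\Delta(Y,S')\le\Delta(Y,S)+p\kappa\tau_0/\tau$. Substituting these bounds into Lemma 2.3 completes the proof. ∎

### 4.2 Choosing the Samples

Learn draws a sample $R_t$ from slot $t$, for $t=1,\dots,T$. It processes each sample as in Section 4.1, always starting from $(B,S)$. If it does not accept, it records $V_t=V(R_t)$. Define
$$\theta=\frac{\gamma\kappa}{\Lambda\ln(n+1)+\ln(p^3/\gamma)},\qquad\mu_t(u)=\frac{2^{|\{t'<t\,:\,u\in V_{t'}\}|}}{\theta n(1+\kappa)^{t-1}}.$$
An element $u\in\mathcal N$ is *flagged by time $t$* if $\mu_{t'}(u)>1$ for some $t'\le t$. Each element of slot $t$ that is not flagged by time $t$ enters $R_t$ independently with probability $\mu_t(u)$.

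If no sample leads to acceptance, Learn rejects, and $\Phi$ is the set of elements flagged by time $T+1$. Membership in $\Phi$ can be tested from the descriptions of $V_1,\dots,V_T$.

*Proof of Proposition 3.2.* Suppose that Learn rejects. If $y\notin\Phi$, then $\mu_{T+1}(y)\le1$. So $y$ belongs to at most $\log_2n+T\log_2(1+\kappa)\le3\kappa T$ of the sets $V_t$. Hence, some $t$ has $|Y\cap V_t|\le3\kappa|Y|$.

Moreover, $\tau|Y|\le f(Y\mid B)\le f(Y)\le\tau_0$, so $2|Y\cap V_t|\le6\kappa\tau_0/\tau$. Now apply Lemma 4.2 to $R_t$ and $Y\setminus V_t$. Passing to a subset of $Y$ preserves the bound on the marginal values, and it cannot increase $\Delta$ or $h$. This gives the claimed inequality.

It remains to bound the space. Let $U_t$ be the set of elements that have not arrived before slot $t$ and are not flagged by time $t-1$. We claim that, with high probability, $\mu_t(U_t)\le1/\theta$ for all $t\le T+1$. This holds for $t=1$.

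Assume that it holds for $t$, and condition on the history before slot $t$. Let $U'_t\subseteq U_t$ consist of the elements not flagged by time $t$. They enter $R_t$ independently, each with probability between $\gamma\mu_t(u)$ and $2L\gamma\mu_t(u)$. A fixed set $V$ with $\mu_t(V\cap U'_t)>\kappa/\theta$ is therefore disjoint from $R_t$ with probability at most $e^{-\gamma\kappa/\theta}$.

There are at most $(n+1)^\Lambda$ possible sets $V_t$, and $V_t$ is disjoint from $R_t$. By the union bound, except with probability $\gamma/p^3$,
$$\mu_{t+1}(U_{t+1})\le\frac{\mu_t(U'_t)+\mu_t(V_t\cap U'_t)}{1+\kappa}\le\frac1\theta .$$
By Markov's inequality, we also have $|R_t|\le2Lp^3/\theta$ except with probability $\gamma/p^3$. The total failure probability over the $T$ slots is at most $2\gamma T/p^3$.

If no failure occurs, at most $1/\theta$ elements of $U_t$ become flagged at time $t$. Hence, at most $(T+1)/\theta$ elements of $\Phi$ arrive after the call. The procedure stores one sample and $T$ descriptions of length $\Lambda$. All these quantities are at most $2^{O(p^3\log p)}r\log^{O(1)}n$. ∎

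## 5 Local Search on a Random Pool

In this section, we prove Proposition 3.3. Call a map $g\colon2^P\to2^P$ *consistent* if $g(A)\subseteq A$, and $g(A')=g(A)$ whenever $g(A)\subseteq A'\subseteq A$.

**Lemma 5.1.** *Let $g$ be consistent. Let $C$ contain each $u\in P$ independently with probability $q_u\ge\delta$, and let $C'$ contain each element independently with probability $\delta/2$. Suppose that $\Pr[g(U\cup C')=U]\le e^{-\beta(U)}$ for every $U$ in the image of $g$. Then*
$$\mathbb E[\beta(g(C))]\le\ln2\cdot\mathbb E[|g(C)|].$$

*Proof.* Fix $U$ in the image of $g$. The event $g(U\cup A)=U$ depends only on $A\setminus U$. By consistency, it is preserved when $A$ shrinks.

Write $C=C^{(1)}\cup C^{(2)}$ for two independent samples, with inclusion probabilities $q_u/2$ and $q_u/(2-q_u)\ge\delta/2$. Then
$$\begin{aligned}\Pr[g(C)=U]&=\prod_{u\in U}q_u\cdot\Pr[g(U\cup C)=U]\\&\le\prod_{u\in U}q_u\cdot\Pr[g(U\cup C^{(1)})=U]\cdot\Pr[g(U\cup C^{(2)})=U]\\&\le2^{|U|}\cdot\Pr[g(C^{(1)})=U]\cdot e^{-\beta(U)}.\end{aligned}$$
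Rearranging and summing over $U$ gives $\mathbb E[e^{\beta(g(C))}2^{-|g(C)|}]\le1$. The lemma follows by Jensen's inequality. ∎

*Proof of Proposition 3.3.* For $A\subseteq P$, let $g(A)=A\cap B_k$, where $B_k$ is taken from Run$(A)$. Delete from $A$ some elements outside $g(A)$. Every pool move made up to the end of iteration $k$ remains available and remains first in the fixed order, and no new move appears. The calls to Learn depend only on the state and on the fixed slots and coins. Thus, the run is unchanged up to the end of iteration $k$. So $g$ is consistent, and $U=g(A)$ determines $(B_k,S_k)$ and $Y_k^*$.

For each $U$, fix the sets $Y_\bot$ and $Y_m$ that Lemma 2.3 gives for $S_k$ and $Y^*_k$. Call $Y_m$ *large* if $|Y_m|\ge8L^2w(m)/\tau_k$, and set
$$\beta(U)=\frac\delta{16}\Big(2|Y_\bot|+\sum_{Y_m\text{ large}}|Y_m|\Big).$$

Suppose that $g(U\cup C')=U$. Then $C'$ contains no move at threshold $\tau_k$ from the state $(B_k,S_k)$. Every subset of $Y^*_k$, taken in the order of $O^*$, obeys (M2). Therefore $C'\cap Y_\bot=\varnothing$, and $|C'\cap Y_m|<Lw(m)/\tau_k$ for every $m$.

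The first event has probability at most $e^{-\delta|Y_\bot|/2}$. For a large $Y_m$, the second event says that a binomial variable is below half of its mean $\delta|Y_m|/2$. By the Chernoff bound, this has probability at most $e^{-\delta|Y_m|/16}$. The sets are disjoint, so $\Pr[g(U\cup C')=U]\le e^{-\beta(U)}$.

Lemma 5.1 now gives
$$\mathbb E\Big[2|Y_\bot|+\sum_{Y_m\text{ large}}|Y_m|\Big]\le\frac{16\ln2}\delta\cdot\mathbb E[|B_k|]\le24L\cdot\mathbb E[|B_k|].$$
The sets $Y_m$ that are not large have total size at most $\Psi(S_k,\tau_k)$. The proposition follows from Lemma 2.3. ∎

## 6 Matroid $p$-Parity Hardness

In this section, we prove Theorem 1.2. In matroid $p$-parity, the elements are disjoint bundles of at most $p$ points of one matroid. A set of elements is feasible if the union of its bundles is independent.

As in earlier streaming lower bounds [HKMY20, Agg26], we hide the optimal elements among decoys. The new ingredient is an underlying matroid whose own oracle cannot distinguish one hidden element from a decoy.

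### 6.1 The Construction

For integers $a\ge0$ and $0\le b\le p$, let $\rho(0,0)=0$ and
$$\rho(a,b)=p^2-(p-a)^+(p-b)\quad\text{if }b\ge1,\qquad\qquad\rho(a,0)=\rho(a-1,1)\quad\text{if }a\ge1 .$$
A *gadget* consists of $p$ hidden elements and $n/s-p$ decoys. A subset of a gadget with $a$ decoys and $b$ hidden elements gets the value $\rho(a,b)$.

**Lemma 6.1.** *This set function is monotone and submodular. Furthermore, $\rho(a,b)=p(a+b)$ if and only if $a=0$ or $a+b\le1$.*

*Proof.* The increments are as follows, where $[\cdot]$ denotes an indicator.

| | $a=b=0$ | $a\ge1,\ b=0$ | $b\ge1$ |
|---|---|---|---|
| $\rho(a+1,b)-\rho(a,b)$ | $p$ | $(p-1)[a\le p]$ | $(p-b)[a<p]$ |
| $\rho(a,b+1)-\rho(a,b)$ | $p$ | $(p-1)[a\le p]$ | $(p-a)^+$ |

Both rows are non-negative, and both are non-increasing in $a$ and in $b$. For the second claim, note that $\rho(0,b)=pb$ and $\rho(1,0)=p$, whereas $\rho(2,0)=\rho(1,1)=2p-1$. No increment exceeds $p$. ∎

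Let $\mathcal N$ consist of $s$ disjoint gadgets, and let $\rho(X)$ be the sum of the values of $X$ in the gadgets. Give each element $u$ the bundle $\{u\}\times[p]$. Declare a set of points $A$ independent if
$$|A\cap(X\times[p])|\le\rho(X)\qquad\text{for all }X\subseteq\mathcal N.$$
For every monotone, submodular and integer-valued $\rho$ with $\rho(\varnothing)=0$, this defines a matroid [Hel74].

By Lemma 6.1, a set of elements is feasible exactly when, in each gadget, it has at most one element or only hidden elements. Hence, the rank is $r=ps$.

We use two objectives. The first is the cardinality. The second gives a set with $a$ decoys and $b$ hidden elements in total the value
$$1-(1-b/r)(1-1/r)^a .$$
This is the probability that a uniformly random hidden element is covered, when each hidden element covers itself and each decoy covers it independently with probability $1/r$. It is thus monotone and submodular, and its optimum is $1$.

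### 6.2 Hardness of the Construction

*Proof of Theorem 1.2.* On sets with at most one hidden element, $\rho$ and both objectives take the values they would take if all elements were decoys. By monotonicity, the independence of a set of points depends only on the values of $\rho$ on subsets of the elements that it touches. So, as long as at most one hidden element is stored, all oracle answers agree with those of the all-decoy instance.

Fix the arrival order and the coins of the algorithm. Run it on the all-decoy instance, and stop it if it tries to store more than $M$ elements. At most $nM$ pairs of elements are ever stored together.

Now choose the $p$ hidden elements of each gadget uniformly at random. Both members of a fixed pair are hidden with probability at most $(r/n)^2$. Hence, with probability at least $1-Mr^2/n$, the real execution equals the all-decoy execution and never stores two hidden elements at once.

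In that case, the output contains at most one hidden element. Since it is feasible, it contains at most one element of each gadget. Its cardinality is then at most $s=r/p$, and its value under the second objective is at most $1-(1-1/r)^s$.

Averaging over the arrival order and the coins shows that, for each objective, some fixed choice of hidden elements gives the claimed bound. ∎
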